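\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}^n}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}

\title[General data and optimal rates]{General data and optimal rates in the small noise homogenization of mean field games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} We study a second order mean field game system with quadratic Hamiltonian and bounded monotone local coupling, in which the viscosity and the period of the coupling both equal $\e$. Convergence as $\e\to0$ was known for affine-constant data, and for well-prepared data when the limit system has a classical solution. We prove it for arbitrary smooth data, in every dimension and for every time horizon. The limit is the unique weak solution of the effective first order system; its density is bounded and is allowed to vanish. The optimal cost converges with rate $\e$ and the two-scale expansion with rate $\sqrt\e$. Both rates are attained.

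\section{Introduction}

We consider, as $\e\to0$, the mean field game (MFG) system
\begin{equation}\label{sys}
\begin{cases}
-u^\e_t-\e\Delta u^\e+\frac12|\nabla u^\e|^2=V\left(\frac x\e,m^\e\right), & x\in\R^n,\ t\in(0,T),\\
m^\e_t-\e\Delta m^\e-\dv(m^\e\nabla u^\e)=0, & x\in\R^n,\ t\in(0,T),
\end{cases}
\end{equation}
with $u^\e(\cdot,T)=u_0$ and $m^\e(\cdot,0)=m_0$. The coupling $V(y,m)$ is periodic in $y$ and increasing in $m$. Such systems go back to Lasry and Lions \cite{ll} and describe the equilibria of a continuum of players. Here the players move in a finely heterogeneous medium, and the noise acts at the scale of the heterogeneities.

Cesaroni, Dirr and Marchi \cite{cdm} identified the candidate limit
\begin{equation}\label{eff}
\begin{cases}
-u_t+\bar H(\nabla u,m)=0,\\
m_t-\dv\big(m\,\bar b(\nabla u,m)\big)=0.
\end{cases}
\end{equation}
For $P\in\R^n$ and $\alpha\ge0$, the number $\bar H(P,\alpha)$ is determined by the ergodic system
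\begin{equation}\label{cell}
\begin{cases}
-\Delta\chi+\frac12|P+\nabla\chi|^2-V(y,\alpha\pi)=\bar H(P,\alpha), & y\in\T,\\
-\Delta\pi-\dv\big(\pi(P+\nabla\chi)\big)=0, & y\in\T,\\
\int_{\T}\chi=0,\qquad\int_{\T}\pi=1,
\end{cases}
\end{equation}
and $\bar b(P,\alpha)=\int_{\T}(P+\nabla\chi)\pi$. They showed that $\bar b$ may differ from $\nabla_P\bar H$, so that \eqref{eff} need not be a MFG system. Their convergence theorem \cite[Thm 7.2]{cdm} concerns the data $u_0(x)=p\cdot x$, $m_0\equiv1$.

Lions and Souganidis \cite{ls1} treated more general convex Hamiltonians. For local couplings they proved convergence assuming that the limit system has a classical solution and that the data are well prepared. They left general data and the well-posedness of the limit for future work. Systems like \eqref{eff} were then studied under the name of extended MFG in \cite{ls2}, and classical solutions were obtained under further structural conditions in \cite{mu}. We also mention \cite{fgy} for a stationary first order model, and \cite{tz} for vanishing viscosity rates without oscillations. For a single Hamilton--Jacobi equation with the present scaling and Lipschitz data, the sharp uniform rate is $\e|\log\e|$ \cite{ltyu,qin}.

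Our aim is to settle the homogenization of \eqref{sys} under the standing assumptions of \cite{cdm} alone. Theorem \ref{thm:conv} shows that \eqref{eff} has a unique weak solution $(u^0,m^0)$, that $m^0$ is bounded, that $u^\e\to u^0$ uniformly, and that $m^\e\rightharpoonup m^0$ in $L^1$. Theorem \ref{thm:rate} is quantitative. Let $\mu^0$ and $q^0$ be the profiles $\alpha\pi$ and $P+\nabla\chi$ at $(P,\alpha)=(\nabla u^0,m^0)$. Let $M^\e$ and $G^\e$ be $m^\e$ and $\nabla u^\e$ written as functions of the slow and the fast variable, and let $\cU^\e$, $\cU^0$ be the optimal costs. Then
\[
|\cU^\e-\cU^0|+\iiint\min\{1,|M^\e-\mu^0|^2\}+\iiint\min\{M^\e,\mu^0\}\big(|u^\e-u^0|^2+|G^\e-q^0|^2\big)\le C\e .
\]
The order $\e$ is optimal for each of the first two terms (Proposition \ref{prop:sharp}). We also obtain an algebraic rate for $\|u^\e-u^0\|_\infty$, which we do not claim to be optimal.

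The proofs rest on convexity: $\bar H$ and $\alpha\bar b$ are the partial derivatives of a single function, concave in $\alpha$ and convex in $P$. Our notion of weak solution and the treatment of the vacuum follow Cardaliaguet \cite{c} and Cardaliaguet and Graber \cite{cg}. We rule out concentration by a translation estimate, in the spirit of \cite{gm}. We bound $m^0$ by comparing $u^0$ with its translates and with barriers; this exploits the elliptic nature of first order MFG observed by Lions (see \cite{lsa,mu}). For the rate we average $u^\e$ at scale $\sqrt\e$. Averaging subsolutions of convex equations is a classical device \cite{kr}. The point here is that the gain in Jensen's inequality absorbs the first order homogenization errors, so that no smoothness of $(u^0,m^0)$ is needed.

Section \ref{sec:ass} contains the hypotheses and the notation. Section \ref{sec:cell} deals with the cell problem, and Section \ref{sec:weak} with uniqueness and boundedness for \eqref{eff}. Convergence is proved in Section \ref{sec:conv}, and the rates and their optimality in Section \ref{sec:rate}.

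\section{Standing assumptions}\label{sec:ass}

\noindent{\bf Assumptions on the coupling.} The function $V\in C^1(\T\times[0,\infty))$ is bounded and nonnegative. For every $K$ there is $\gamma_K>0$ such that
\begin{equation}\label{incr}
V(y,m)-V(y,m')\ge\gamma_K(m-m')\qquad\text{for }0\le m'\le m\le K .
\end{equation}

\noindent{\bf Assumptions on the data.} We have $u_0(x)=p\cdot x+g(x)$ with $p\in\R^n$ and $g\in C^2(\T)$. The function $m_0\ge0$ is a smooth probability density on $\T$. We take $1/\e\in\mathbb N$.

\smallskip
These hypotheses cover both the periodic and the affine data of \cite{cdm}. The Hopf--Cole construction of \cite[Lemma 4.2]{cllp}, used in \cite[Prop. 2.1, Lemma 7.1]{cdm}, gives a unique classical solution of \eqref{sys} with $u^\e-p\cdot x$ and $m^\e$ periodic.

\smallskip
\noindent{\bf Notation.} Constants depend only on $n,T,V,u_0,m_0$, and $a\lesssim b$ means $a\le Cb$. We write $\iint$ for integrals over $(x,t)\in\T\times(0,T)$, and $\iiint$ when $y\in\T$ is added. We put $\langle u,m\rangle=\int_{\T}(u-p\cdot x)\,dm$ and $[f]^{a}_{b}=f(a)-f(b)$. Let
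\[
F(y,m)=\int_0^mV(y,s)\,ds,\qquad F^*(y,w)=\sup_{m\ge0}\,(mw-F(y,m)),\qquad\Phi(W)=\int_{\T}F^*(y,W(y))\,dy,
\]
\[
B(y;m,m')=F(y,m)+F^*(y,V(y,m'))-mV(y,m')=\int_{m'}^m\big(V(y,s)-V(y,m')\big)ds\ge0 .
\]
Note that $0\le F^*(y,V(y,m))\le Cm$. We call $\cW$ the set of measurable functions $W$ on $\T$ with $V(\cdot,0)\le W\le V(\cdot,\infty)$.

We use a variant of periodic unfolding \cite{cdg}. With $Q=[-\frac12,\frac12)^n$, set
\[
\cT_\e f(x,t,y)=f(x+\e z,t),\qquad\text{where }z\in Q,\quad x/\e+z\equiv y\ \ \text{mod }\mathbb Z^n .
\]
Then $\int\cT_\e f\,dy$ is the mean of $f$ over $x+\e Q$, $\iiint\cT_\e f=\iint f$, and $\cT_\e[a(\cdot/\e)]=a(y)$ for periodic $a$. We define
\[
W^\e=V(x/\e,m^\e),\qquad M^\e=\cT_\e m^\e,\qquad G^\e=\cT_\e\nabla u^\e,\qquad\cU^\e=\langle u^\e(0),m_0\rangle-\iint F^*(x/\e,W^\e).
\]

Let $\cN_\e\varphi=-\varphi_t-\e\Delta\varphi+\frac12|\nabla\varphi|^2$. If $\varphi-p\cdot x$ is periodic and $w=u^\e-\varphi$, then
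\begin{equation}\label{weq}
w_t+\e\Delta w-\nabla u^\e\cdot\nabla w=\cN_\e\varphi-W^\e-\tfrac12|\nabla w|^2 .
\end{equation}
Integrating against $m^\e$ we obtain
\begin{equation}\label{dual}
\cU^\e=\langle\varphi(0),m_0\rangle+\int(u_0-\varphi(T))m^\e(T)+\iint\Big(F(\tfrac x\e,m^\e)-m^\e\cN_\e\varphi+\tfrac12m^\e|\nabla w|^2\Big).
\end{equation}
The choice $\varphi=p\cdot x$ gives
\begin{equation}\label{primal}
\cU^\e=\langle u_0,m^\e(T)\rangle+\iint\Big(\tfrac12m^\e|\nabla u^\e|^2-p\cdot m^\e\nabla u^\e+F(\tfrac x\e,m^\e)\Big).
\end{equation}
Thus $\cU^\e$ is the optimal cost of the control problem whose optimality system is \eqref{sys}; see \cite{ll}.

\section{Cell problem and effective operators}\label{sec:cell}

We first freeze the coupling. It is essential that the next estimates do not depend on $P$.

\begin{lemma}\label{lem:cell}
Let $P\in\R^n$ and $\|W\|_{L^\infty(\T)}\le\Lambda$. There are a unique constant $h=h(P,W)$ and unique $\chi,\pi\in\bigcap_{r<\infty}W^{2,r}(\T)$, with $\int\chi=0$ and $\int\pi=1$, such that
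\[
-\Delta\chi+\tfrac12|q|^2-W=h,\qquad\dv J=0,\qquad\text{where }q=P+\nabla\chi,\quad J=\nabla\pi+\pi q .
\]
Set $b=b(P,W)=\int J=\int\pi q$. The following holds with constants depending only on $n$ and $\Lambda$.
\begin{itemize}
\item[(i)] $C^{-1}\le\pi\le C$, $|\nabla\chi|+|\nabla\pi|\le C$, and $-\sup W\le h-\frac12|P|^2\le-\inf W$. Moreover $h,q,\pi$ depend continuously on $(P,W)\in\R^n\times L^1$, the last two in the uniform norm.
\item[(ii)] If $h',q'$ correspond to $(P',W')$, then
\begin{equation}\label{breg}
h'=h+b\cdot(P'-P)-\int\pi(W'-W)+\tfrac12\int\pi|q'-q|^2 .
\end{equation}
\item[(iii)] $(h,\chi)\in\R\times W^{2,r}$ is a smooth function of $(P,W)\in\R^n\times L^\infty$. The first two derivatives of $\chi$, with values in $C^1(\T)$, are bounded by $C$. Also $\|D\chi[P',W']\|_{H^1}\le C(|P'|+\|W'\|_{L^2})$ and $C^{-1}I\le D^2_Ph\le CI$.
\end{itemize}
\end{lemma}

\begin{proof}
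The first equation says that $\xi=e^{-\chi/2}$ is the principal eigenfunction of $\Delta-P\cdot\nabla-W/2$, with eigenvalue $\frac12(h-\frac12|P|^2)$. If $\xi^*$ is the adjoint eigenfunction, then $\pi=\xi\xi^*/\int\xi\xi^*$. This gives existence, uniqueness and the bounds on $h$.

The semigroup $S_s=e^{s(\Delta-P\cdot\nabla)}$ is the heat semigroup followed by a translation, so its kernel bounds do not depend on $P$. Since $|(\Delta-P\cdot\nabla)\xi|\le\Lambda\xi$, the function $\xi$ is comparable with $S_1\xi$, hence with $\int\xi$. Duhamel's formula gives $|\nabla\xi|\lesssim\int\xi$, and $\xi^*$ is treated in the same way. Continuity follows from compactness and uniqueness. This proves (i). For (ii), subtract the two equations and integrate against $\pi$.

Smoothness follows from the implicit function theorem. Consider the linearized problem
\[
-\Delta\psi+q\cdot\nabla\psi=f-\textstyle\int\pi f,\qquad\int\psi=0 .
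\]
Testing with $\pi\psi$ gives $\|\psi\|_{H^1}\lesssim\|f\|_{L^2}$. Next, $\psi=S_s\psi+\int_0^sS_\sigma(f-\int\pi f-\nabla\chi\cdot\nabla\psi)\,d\sigma$, so that
\[
\|\nabla\psi\|_\infty\le C_s\|\psi\|_{L^2}+C\sqrt s\,(\|f\|_\infty+\|\nabla\psi\|_\infty).
\]
Taking $s$ small, we get $\|\psi\|_{C^1}\lesssim\|f\|_\infty$. The first derivative $\chi'$ solves the linearized problem with $f=W'-P'\cdot\nabla\chi$. The second solves it with $f=-(P_1'+\nabla\chi_1')\cdot(P_2'+\nabla\chi_2')$. Finally $D_P^2h[P',P']=\int\pi|P'+\nabla\chi'|^2$, with $\chi'=D\chi[P',0]$, and this is comparable with $|P'|^2$.
\end{proof}

By \cite[Props. 4.1, 4.2]{cdm}, problem \eqref{cell} has a unique solution, which depends continuously on $(P,\alpha)$. We write
\[
\mu_{P,\alpha}=\alpha\pi,\qquad q_{P,\alpha}=P+\nabla\chi,\qquad W_{P,\alpha}=V(\cdot,\mu_{P,\alpha}),\qquad h_k(P)=h(P,V(\cdot,k)).
\]
Thus $\bar H(P,\alpha)=h(P,W_{P,\alpha})$, $\bar b(P,\alpha)=b(P,W_{P,\alpha})$ and $\bar H(P,0)=h_0(P)$. By (i) and \eqref{breg} there is $C_0$ such that
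\begin{equation}\label{sandwich}
\bar H(P,\alpha)>h_k(P)\quad\text{if }C_0\alpha<k,\qquad\qquad\bar H(P,\alpha)<h_k(P)\quad\text{if }\alpha>C_0k .
\end{equation}

\begin{lemma}\label{lem:pot}
Let $\cH(P,\alpha)=\alpha\bar H(P,\alpha)+\Phi(W_{P,\alpha})$. Then
\[
\cH(P,\alpha)=\min_{W\in\cW}\{\alpha h(P,W)+\Phi(W)\},
\]
and $W_{P,\alpha}$ is the only minimizer. Moreover $\partial_\alpha\cH=\bar H$, $\nabla_P\cH=\alpha\bar b$ and $0\le D_P^2\cH\le C\alpha I$. In particular $\bar b(\cdot,\alpha)$ is Lipschitz, uniformly in $\alpha$.
\end{lemma}

\begin{proof}
With $\mu=\mu_{P,\alpha}$, formula \eqref{breg} gives
\[
\alpha h(P',W)+\Phi(W)\ge\cH(P,\alpha)+\alpha\bar b(P,\alpha)\cdot(P'-P)+\int\big(F(y,\mu)+F^*(y,W)-\mu W\big)dy .
\]
The last integral is nonnegative, and for $W\in\cW$ it vanishes only if $W=W_{P,\alpha}$. This proves the minimum formula, and also that $\cH$ is convex in $P$ with subgradient $\alpha\bar b$. As a minimum, $\cH$ is semiconcave in $P$ with constant $C\alpha$. For the same reason it is concave in $\alpha$, with the continuous supergradient $\bar H$.
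\end{proof}

\section{Weak solutions of the effective system}\label{sec:weak}

We call $u\in C(\R^n\times[0,T])$ \emph{admissible} if $u-p\cdot x$ is periodic and $\nabla u\in L^2(\T\times(0,T))$. A \emph{flow} $(m,v)$ is a weakly continuous curve of probability measures on $\T$, together with $v\in L^2(dm\,dt)$, such that $m_t+\dv(vm)=0$.

Let $\rho(z)=c\exp(-\sqrt{1+|z|^2})$ be normalized to have integral one; it satisfies $|\nabla\rho|+|D^2\rho|\lesssim\rho$. In this section and the next, $f_r$ is the convolution of $f$ in $x$ with $\rho_r=r^{-n}\rho(\cdot/r)$.

\begin{lemma}\label{lem:fund}
Let $u$ be admissible and $-u_t+f\le0$ in distributions, where $f\in L^1$ and $f\ge\frac12|\nabla u|^2-C$. For every flow, every $t_1\le t_2$ and $r>0$,
\[
\big[\langle u_r,m\rangle\big]^{t_1}_{t_2}\le-\int_{t_1}^{t_2}\!\!\int\big((\nabla u_r-p)\cdot v+f_r\big)\,dm\,dt .
\]
If $m\in L^1(\T\times(0,T))$, the same holds with $u,f$ in place of $u_r,f_r$.
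\end{lemma}

\begin{proof}
Test the inequality with $\rho_r*m$, which is nonnegative and lies in $H^1(0,T;C^1(\T))$. By Jensen's inequality, $-(\nabla u_r-p)\cdot v-f_r\le C(1+|v|^2)$. So Fatou's lemma applies as $r\to0$.
\end{proof}

\begin{definition}\label{def}
A pair $(u,m)$, with $u$ admissible and $m\in L^1(\T\times(0,T))$, is a weak solution of \eqref{eff} if, with $\bar H$ and $\bar b$ evaluated at $(\nabla u,m)$:
\begin{itemize}
\item[(a)] $-u_t+\bar H\le0$ in distributions;
\item[(b)] $(m,-\bar b)$ is a flow;
\item[(c)] $\big[\langle u,m\rangle\big]^0_T=\iint m\big((\nabla u-p)\cdot\bar b-\bar H\big)$;
\item[(d)] $-u_t+\bar H(\nabla u,0)\ge0$ in the viscosity sense.
\end{itemize}
\end{definition}

Condition (c) is a weak form of equality in (a) where $m>0$, and (d) governs the vacuum. Classical solutions are weak solutions. By Lemma \ref{lem:fund}, (c) holds on every subinterval of $[0,T]$. To a weak solution we attach $\mu=\mu_{\nabla u,m}$ and $W=W_{\nabla u,m}$, which are functions of $(x,t,y)$.

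Let $(u,m)$ be a weak solution. Let $u'$ be admissible with $-u'_t+h(\nabla u',W')\le0$ for some bounded $W'(x,t,y)$. If $\hat u$ is $\min\{u,u'\}$ or $\max\{u,u'\}$, then
\begin{equation}\label{paste}
\Big[\int(\hat u-u)\,m\Big]^{t_1}_{t_2}\le\int_{t_1}^{t_2}\!\!\int_{\{\hat u\ne u\}}\int_{\T}\mu\,(W'-W)\,dy\,dx\,dt .
\end{equation}
Indeed, for a.e.\ $x$ both $u$ and $u'$ are continuous and of bounded variation in $t$. The chain rule gives $-\hat u_t+f\le0$, with $f=h(\nabla u',W')$ on $\{\hat u\ne u\}$ and $f=h(\nabla u,W)$ elsewhere. Now apply Lemma \ref{lem:fund} to $\hat u$, subtract (c), and use \eqref{breg}.

\begin{proposition}\label{prop:comp}
Let $(u_1,m_1)$ and $(u_2,m_2)$ be weak solutions with $u_1\le u_2$ at $t=T$. Assume that at $t=0$ either $u_1\le u_2$ or $m_1=m_2$. Then $u_1\le u_2$. Consequently there is at most one weak solution with data $(u_0,m_0)$.
\end{proposition}

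\begin{proof}
Let $w=(u_1-u_2)_+$. Write \eqref{paste} for the first solution with the minimum, and for the second with the maximum. The sum is
\begin{equation}\label{mono}
\iiint\one_{\{w>0\}}(\mu_1-\mu_2)(W_1-W_2)\le\Big[\int w\,(m_1-m_2)\Big]^0_T=0 .
\end{equation}
Hence $\mu_1=\mu_2$ on $\{w>0\}$. The second of the two inequalities, on $[t,T]$, now gives $\int w\,m_2(t)\le0$. So $m_1=m_2=0$ a.e.\ in the open set $\{w>0\}$, and there $-\partial_tu_1+h_0(\nabla u_1)\le0$ in distributions.

Suppose $w\not\equiv0$. For small $\eta>0$, the function $u_1-u_2-\eta/t$ has a positive maximum, attained only in $\{w>0,\ 0<t<T\}$. Since $h_0$ is convex, a local mollification $\tilde u_1$ of $u_1$ is a classical subsolution near the set of maximum points. Then $\tilde u_1-\eta/t$ is a strict subsolution which, up to a constant, touches $u_2$ from below. This contradicts (d).

If the data coincide, then $u_1=u_2$. Applying \eqref{mono} with $u_1+1$ in place of $u_1$ gives $m_1=m_2$.
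\end{proof}

\begin{proposition}\label{prop:bound}
A weak solution with data $(u_0,m_0)$ satisfies $m\le C$.
\end{proposition}

\begin{proof}
{\bf Barriers.} Let $t_1\in(0,T]$. Let $\psi_1\ge u(\cdot,t_1)$ be uniformly convex with $D^2\psi_1\le AI$, and let $\psi_1^*$ be its conjugate. Put $K(t)=\|m_0\|_\infty e^{C_1At}$. We claim that, for $C_1$ large depending only on $n$ and $V$,
\begin{equation}\label{barrier}
u(x,t)\le\psi(x,t):=\sup_P\Big\{P\cdot x-\psi_1^*(P)-\int_t^{t_1}\bar H(P,K(s))\,ds\Big\},\qquad0\le t\le t_1 .
\end{equation}
Since $\bar H=\partial_\alpha\cH$, a change of variables and an integration by parts give
\[
C_1A\int_t^{t_1}\bar H(P,K(s))\,ds=\frac{\cH(P,K(t_1))}{K(t_1)}-\frac{\cH(P,K(t))}{K(t)}+\int_{K(t)}^{K(t_1)}\frac{\cH(P,\alpha)}{\alpha^2}\,d\alpha .
\]
By Lemma \ref{lem:pot} the right-hand side has Hessian at least $-CI$. So, for $C_1$ large, the expression in braces has Hessian in $P$ at most $-(2A)^{-1}I$. Therefore $\psi$ is $C^1$, $0\le D_x^2\psi\le2AI$, and $\psi_t=\bar H(\nabla\psi,K(t))$. Let $\mu',W',\bar b'$ correspond to $(\nabla\psi,K(t))$. Enlarging $C_1$, we have $\dv\bar b'\le\frac12C_1A$.

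As $\psi$ grows quadratically, $w=(u-\psi)_+$ has compact support, and $w(t_1)=0$. We may regard $(u,m)$ as periodic with a large period and apply \eqref{paste} to $\hat u=u-w$:
\[
-\int w(0)\,m_0\le\int_{\{w>0\}}\int\mu\,(W'-W)\,dy .
\]
On the other hand, \eqref{breg} gives $-w_t+\bar b'\cdot\nabla w\le\one_{\{w>0\}}K(t)^{-1}\int\mu'(W-W')\,dy$. Multiply this by $K(t)$, integrate, and add the previous inequality. Since $V$ is increasing, we find
\[
\int(K(0)-m_0)\,w(0)+\int_0^{t_1}\!\!\int K(t)\,(C_1A-\dv\bar b')\,w\le0 .
\]
Hence $w=0$, which is \eqref{barrier}.

{\bf Comparison with translates.} For $k>0$ let $L(z,s)=\sup_P\{P\cdot z-sh_k(P)\}$. Then $L\ge|z|^2/(2s)$, and $D_z^2L$ is comparable with $s^{-1}I$, uniformly in $k$. We show that, for $k$ large,
\[
N:=\sup_{x,x',\ t<t'}\big\{u(x,t)-u(x',t')-L(x-x',t'-t)\big\}\le0 .
\]
Suppose $N>0$. By uniform continuity the supremum is attained, with $z=x-x'$ and $s=t'-t>0$. The translate $u(\cdot-z,\cdot+s)$ belongs to a weak solution on $[0,T-s]$. By Proposition \ref{prop:comp} we may therefore assume that $t'=T$ or $t=0$.

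If $t'=T$, apply \eqref{barrier} with $t_1=T$, $A=1+\|D^2g\|_\infty$, and $\psi_1$ the paraboloid with Hessian $AI$ tangent to $u_0$ at $x'$. Then $\psi_1^*(P)\ge P\cdot x'-u_0(x')$. If $k>C_0K(T)$, \eqref{sandwich} gives $u(x,t)\le u_0(x')+L(z,s)$, a contradiction.

If $t=0$, take $t_1=s/2$ and $\psi_1=N+u(x',s)+L(\cdot-x',s/2)$. By the definition of $N$, $\psi_1\ge u(\cdot,t_1)$. Here $A=C/s$, so $K(t_1)$ is bounded independently of $s$ and $k$. If $k>C_0K(t_1)$, \eqref{barrier} and \eqref{sandwich} give $u(x,0)<N+u(x',s)+L(z,s)$, again a contradiction.

{\bf Conclusion.} Take $x-x'=sa$ with $a\in\R^n$ and let $s\to0$. We get $-u_t+a\cdot\nabla u\le h_k^*(a)$ in distributions for every $a$, and hence $-u_t+h_k(\nabla u)\le0$. Apply Lemma \ref{lem:fund} with $f=\max\{\bar H(\nabla u,m),h_k(\nabla u)\}$ and compare with (c). It follows that $\bar H(\nabla u,m)\ge h_k(\nabla u)$ a.e.\ in $\{m>0\}$. By \eqref{sandwich}, $m\le C_0k$.
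\end{proof}

\section{Convergence for general data}\label{sec:conv}

The proof of the following result is given in Section \ref{sec:proofconv}.

\begin{theorem}\label{thm:conv}
System \eqref{eff} has a unique weak solution $(u^0,m^0)$ with data $(u_0,m_0)$, and $m^0\in L^\infty$. Set $\mu^0=\mu_{\nabla u^0,m^0}$, $q^0=q_{\nabla u^0,m^0}$ and $\cU^0=\langle u^0(0),m_0\rangle-\iiint F^*(y,V(y,\mu^0))$. As $\e\to0$:
\begin{itemize}
\item[i)] $u^\e\to u^0$ uniformly in $\R^n\times[0,T]$, and $\cU^\e\to\cU^0$;
\item[ii)] $M^\e\to\mu^0$ strongly in $L^1$, and so $m^\e\rightharpoonup m^0$ weakly in $L^1(\T\times(0,T))$;
\item[iii)] $G^\e$ is bounded in $L^2$, and its weak limit points equal $q^0$ on $\{m^0>0\}$.
\end{itemize}
\end{theorem}

\subsection{A priori estimates}

\begin{lemma}\label{lem:apriori}
Uniformly in $\e$:
\begin{itemize}
\item[(i)] $|u^\e-u_0|\le C(T-t)$ and $\iint(1+m^\e)|\nabla u^\e|^2\le C$;
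\item[(ii)] $|u^\e(x,t)-u^\e(x',t')|\lesssim|x-x'|^{2/3}+|x-x'|+|t-t'|^{1/3}$;
\item[(iii)] $m^\e(x,t)\lesssim\e^{-n}\int_{x+\e Q}m^\e(\cdot,t)$ for $\e\le t\le T-\e$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Use the comparison principle, the integral of the first equation, and \eqref{primal}.

(ii) The functions $\xi=e^{-u^\e/2\e}$ and $\xi^*=m^\e/\xi$ solve
\[
\xi_t+\e\Delta\xi=\tfrac1{2\e}W^\e\xi,\qquad\xi^*_t-\e\Delta\xi^*=-\tfrac1{2\e}W^\e\xi^* .
\]
Let $s\le1$ and $t+s\le T$. Then $u^\e(t)$ is within $Cs$ of $\gamma=-2\e\log\big(e^{\e s\Delta}\xi(t+s)\big)$. We have $D^2\gamma\le s^{-1}I$, and $\gamma-p\cdot x$ is bounded, so $|\nabla\gamma|\lesssim s^{-1/2}$. Hence
\[
|u^\e(x,t)-u^\e(x',t)|\lesssim s+s^{-1/2}|x-x'| .
\]
By (i) this also holds if $t+s>T$. Choose $s=\min\{1,|x-x'|^{2/3}\}$. For the time modulus, compare $u^\e$ on $[t-s,t]$ with $\rho_r*u^\e(t)$. The error is $O(r^{2/3}+sr^{-4/3})$, and we take $r=\sqrt s$.

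(iii) By the same equations, $m^\e(t)$ is comparable with the product of $e^{\e^2\Delta}\xi(t+\e)$ and $e^{\e^2\Delta}\xi^*(t-\e)$. By the Cauchy--Schwarz inequality, each factor $f$ satisfies $f(x)^2\le e^{|z|^2/2\e^2}f(x+z)f(x-z)$. So $m^\e(x)\lesssim m^\e(x+z)+m^\e(x-z)$ for $z\in\e Q$. Average over $z$.
\end{proof}

We shall repeatedly subtract a plane wave from $u^\e$. For a constant pair $(P,W)$ and the objects of Lemma \ref{lem:cell}, let
\begin{equation}\label{zdef}
\zeta=u^\e-P\cdot x-\e\chi(x/\e)-ht .
\end{equation}
With $q,W,\pi,J$ evaluated at $x/\e$, we have
\begin{equation}\label{zeq}
-\zeta_t-\e\Delta\zeta+q\cdot\nabla\zeta+\tfrac12|\nabla\zeta|^2=W^\e-W .
\end{equation}
Testing with $\eta\pi$, where $\eta\in C_c^\infty(\R^n\times(0,T))$, gives
\begin{equation}\label{zweak}
\int\Big(\zeta\,(\pi\eta_t-J\cdot\nabla\eta)+\e\pi\nabla\eta\cdot\nabla\zeta+\tfrac12\eta\pi|\nabla\zeta|^2\Big)=\int\eta\pi\,(W^\e-W).
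\end{equation}

\subsection{Proof of Theorem \ref{thm:conv}}\label{sec:proofconv}

By Lemma \ref{lem:apriori} we may pass to a subsequence along which:
\begin{itemize}
\item $u^\e\to u$ uniformly and $\cU^\e\to\cU$;
\item $G^\e\rightharpoonup G$ in $L^2$, and $\cT_\e W^\e\rightharpoonup W^0$ weakly$^*$ in $L^\infty$, with $W^0(x,t,\cdot)\in\cW$;
\item $m^\e(t)\rightharpoonup m(t)$ for all $t$, and $-m^\e\nabla u^\e\rightharpoonup vm$ as measures, where $(m,v)$ is a flow;
\item $\frac12m^\e|\nabla u^\e|^2+F(x/\e,m^\e)\rightharpoonup e$ as measures on $\T\times[0,T]$.
\end{itemize}
Since $F^*$ is convex,
\begin{equation}\label{up}
\cU\le\langle u(0),m_0\rangle-\iint\Phi(W^0).
\end{equation}
Because $\cN_\e u^\e\ge V(x/\e,0)$, the perturbed test function method \cite{ev} shows that $u$ satisfies (d).

\smallskip\noindent{\bf Step 1: $u$ is a subsolution.} Let $\e\to0$ in \eqref{zweak} with $\eta\ge0$. For each constant pair $(P,W)$ we get
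\[
-u_t+h+b\cdot(\nabla u-P)-\int\pi(W^0-W)\,dy+\tfrac12\int\pi|G-q|^2dy\le0 .
\]
Take the supremum over a countable dense subset of $\R^n\times\cW$. By Lemma \ref{lem:cell}(i),
\begin{equation}\label{sub}
-u_t+h(\nabla u,W^0)+D\le0,\qquad D:=\tfrac12\int\pi|G-q|^2dy,
\end{equation}
where now $\pi$ and $q$ correspond to $(\nabla u,W^0)(x,t)$.

\smallskip\noindent{\bf Step 2: a lower bound for the cost.} Let $(P,W)$ be a constant pair, with $W=V(\cdot,\mu)$ for a continuous $\mu\ge0$. We have $\frac12|\nabla u^\e|^2\ge\nabla u^\e\cdot q-\frac12|q|^2$ and $F(y,m^\e)\ge m^\e W-F^*(y,W)$. With the cell equation, these give
\[
\tfrac12m^\e|\nabla u^\e|^2+F\ge m^\e(\nabla u^\e\cdot P-h)-F^*(x/\e,W)+m^\e(\nabla u^\e\cdot\nabla_y\chi-\Delta_y\chi).
\]
The last term tends to $0$ in distributions, as one sees by testing the second equation of \eqref{sys} with $\e\eta\chi(x/\e)$. Hence, as measures,
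\[
e\ge-(P\cdot v+h(P,W))\,dm\,dt-\Phi(W)\,dx\,dt .
\]
Every $W\in\cW$ is an $L^1$ limit of functions $W_j$ of the above form, taken from a fixed countable family, with $\limsup\Phi(W_j)\le\Phi(W)$. Taking densities with respect to $dm\,dt+dx\,dt$, we see that $P\in L^2(dm\,dt)$ and $W\in\cW$ may be Borel functions of $(x,t)$. Replace $P$ by $P-C^{-1}(v+b(P,W))$, and use $D_P^2h\le CI$ and \eqref{primal}. We obtain
\begin{equation}\label{low}
\cU\ge\langle u_0,m(T)\rangle+\iint\Big(c|v+b(P,W)|^2-(P-p)\cdot v-h(P,W)\Big)dm\,dt-\iint\Phi(W).
\end{equation}

\smallskip\noindent{\bf Step 3: no concentration.} Put $\beta=b(\nabla u,W^0)$. Use \eqref{low} with $(P,W)=(\nabla u,W^0)(x+z,t)$, and average in $z$ against $\rho_r$. Then apply Lemma \ref{lem:fund} with $f=h(\nabla u,W^0)$, and \eqref{up}:
\begin{multline*}
c\iint\!\!\int\rho_r(z)|v(x,t)+\beta(x+z,t)|^2dz\,dm\,dt\\
\le\int(u-u_r)(0)\,m_0+\int(u_r(T)-u_0)\,dm(T)\le Cr^2 .
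\end{multline*}
The last inequality holds because $\rho$ is even and $m_0,g\in C^2$.

Let $\bar m=\rho_r*m$ and $\bar v=\rho_r*(vm)/\bar m$. Then $\frac d{dt}\int\bar m\log\bar m=-\int\bar m\dv\bar v$, and
\[
\bar m\dv\bar v\,(x')=\int\nabla\rho_r(x'-x)\cdot\big(v(x)-\bar v(x')\big)\,dm(x).
\]
The vector $\bar v(x')$ minimizes $a\mapsto\int\rho_r(x'-x)|v(x)-a|^2dm(x)$, and $|\nabla\rho_r|\lesssim\rho_r/r$. Hence the previous estimate gives $\iint\bar m|\dv\bar v|\le C$. So $\int\bar m\log\bar m\le C$ for all $t$ and $r$, and $m(t)$ is absolutely continuous. By Fatou's lemma, the same estimate shows that $m|\nabla u|^2\in L^1$.

\smallskip\noindent{\bf Step 4: identification of the limit.} Lemma \ref{lem:fund}, \eqref{up} and \eqref{sub} give
\[
\cU\le\langle u_0,m(T)\rangle-\iint\Big(m(\nabla u-p)\cdot v+m\,h(\nabla u,W^0)+\Phi(W^0)+mD\Big).
\]
Inequality \eqref{low} with $P=\nabla u$ and $W=W_{\nabla u,m}$ gives
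\[
\cU\ge\langle u_0,m(T)\rangle-\iint\Big(m(\nabla u-p)\cdot v+\cH(\nabla u,m)\Big)+c\iint m|v+\bar b(\nabla u,m)|^2 .
\]
By Lemma \ref{lem:pot}, equality holds throughout. Therefore $W^0=W_{\nabla u,m}$; on $\{m>0\}$ we have $v=-\bar b(\nabla u,m)$ and $G=q_{\nabla u,m}$; condition (c) holds; and \eqref{up} is an equality. So $(u,m)$ is a weak solution. By Propositions \ref{prop:comp} and \ref{prop:bound} it is unique and $m$ is bounded, and the whole family converges.

Finally, equality in \eqref{up} yields
\[
\iiint B(y;\mu^0,M^\e)=\iiint\Big(F(y,\mu^0)+F^*(y,\cT_\e W^\e)-\mu^0\cT_\e W^\e\Big)\longrightarrow0 .
\]
By \eqref{incr}, $M^\e\to\mu^0$ in measure. Both functions are nonnegative with integral $T$, so the convergence holds in $L^1$. \qed

\section{Rate of convergence}\label{sec:rate}

Let $\vartheta(s)=\min\{1,s^2\}$.

\begin{theorem}\label{thm:rate}
Under the standing assumptions,
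\begin{equation}\label{main}
|\cU^\e-\cU^0|+\iiint\vartheta(M^\e-\mu^0)+\iiint\min\{M^\e,\mu^0\}\big(|u^\e-u^0|^2+|G^\e-q^0|^2\big)\le C\e .
\end{equation}
Moreover, for some $\beta>0$ depending only on $n$,
\begin{equation}\label{main2}
\|M^\e-\mu^0\|_{L^1}+\|m^0(u^\e-u^0)\|_{L^2}\le C\sqrt\e,\qquad\|u^\e-u^0\|_\infty\le C\e^\beta .
\end{equation}
\end{theorem}

It suffices to treat small $\e$. We take two parameters $\e_1,\e_2\le\e$, and write $u_i,m_i,W_i$ for $u^{\e_i},m^{\e_i},W^{\e_i}$. From $u_1$ we build a test function for the $\e_2$-problem.

Fix $K=1+\|\mu^0\|_\infty$. There is $c_0\in(0,1]$ such that
\begin{equation}\label{coco}
B(y;m,m')\ge2c_0\Big(m|V(y,m)-V(y,m')|^2+\vartheta(m-m')\Big)-Cm\one_{\{m>K,\ m'>K\}} .
\end{equation}
If $m,m'\le K+1$, this follows from \eqref{incr} and the local Lipschitz continuity of $V$. If $m'\le K$ and $m>K+1$, then $B\gtrsim m$. If $m\le K$ and $m'>K+1$, then $B\gtrsim1$. In the remaining case we use only $B\ge0$.

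\subsection{Averaging estimates}

Define
\[
\delta=\sqrt\e,\qquad d(t)=\e+t(T-t),\qquad\frac1{\tau(t)}=\frac{2T}{d}+\frac1{\delta\,d^{11/24}},\qquad\omega(t)=\frac{\e^2}{\tau^2}+\e\,d^{-5/6}.
\]
Then $\tau\le d/2T$, $\tau\le\delta d^{11/24}$ and $|\tau'|\le T\tau/d$. It follows that
\begin{equation}\label{tau}
|\tau'|\le\tfrac12,\quad\tau|\tau''|\lesssim1,\quad\tau|\tau'|\lesssim\e d^{-1/12},\quad\tau(0)=\tau(T)\lesssim\e,\quad\omega\lesssim1,\quad\int_0^T\omega\lesssim\e .
\end{equation}

Let $R,Z,S$ be independent random variables. Here $Z$ has density $\rho$, and $S$ has density $c(1-s^2)^2$ on $[-1,1]$. The radius $R$ takes values in $[\delta,1]$, with $\mathbb P(R>\ell)=\e/\ell$ for $\delta\le\ell<1$. Thus $\mathbb ER^2\le3\e$, and the density $k$ of $RZ$ satisfies $\delta|\nabla k|+\delta^2|D^2k|\lesssim k$. The heavy tail of $R$ will make up for the lack of a Lipschitz bound on $u_1$.

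For $t>T$ set $u_1=u_0$ and $W_1=\cN_{\e_1}u_0$, which is bounded. Given $(x,t)$, let $t'=t+\tau(0)+\tau(t)S\ge0$, and define
\[
E_yf=\mathbb E\big[\cT_{\e_1}f(x+RZ,t',y)\big],\qquad Ef=\int_{\T}E_yf\,dy .
\]
Let $\hat E_y$ and $\hat E$ be the same averages with the weight $1+\tau'(t)S\in[\frac12,\frac32]$. In space, $E$ is the convolution with $\bar k=k*(\e_1^{-n}\one_{\e_1Q})$. If $f$ is continuous in $x$, then $E_yf$ is continuous in $y$. We have $t'\le T$ when $t\in I:=[C_2\e,T-C_2\e]$, for a suitable $C_2\ge1$.

Let $\partial$ stand for $\delta\nabla_x$ or $\tau\partial_t$. We differentiate the kernels and use \eqref{tau}, together with the square integrability of the logarithmic derivative of the density of $S$. For $|x^*-x|\le\sqrt n\,\delta$ this gives
\begin{equation}\label{ker}
\big(|\partial E_yf|+\delta|\nabla_x\partial E_yf|\big)(x^*,t)\lesssim\big(E_yf^2(x,t)\big)^{1/2},
\end{equation}
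and likewise for $\hat E_y$. Also, for periodic $f\ge0$,
\begin{equation}\label{diag}
\int_I\int_{\T}\hat E_{x/\e_2}f\,dx\,dt\le(1+C\e)\iint f .
\end{equation}
Indeed, $1+\tau'S$ is the Jacobian of $t\mapsto t'$. The midpoint rule and the bound on $D^2k$ give $\sum_{j\in\mathbb Z^n}\e_2^n\,k(z+\e_2j)\le1+C\e_2^2/\delta^2$ for all $z$.

We now set
\[
\tilde u=Eu_1,\qquad\tilde W(y)=\hat E_yW_1,\qquad\nu(y)=\hat E_y|W_1-\tilde W(y)|^2,\qquad\hat W=\tilde W+c_0\nu .
\]
Note that $\tilde u_t=\hat E\,\partial_tu_1$ and $\nabla\tilde u=E\nabla u_1$. At each $(x,t)$, let $h,\chi,\pi,q,J,b$ be given by Lemma \ref{lem:cell} for $P=\nabla\tilde u(x,t)$ and $W=\hat W(x,t,\cdot)$. Let $\zeta$ be the function \eqref{zdef} built from $u_1$ and this frozen pair. Define
\[
\cD^2=E|\nabla\zeta|^2+\int_{\T}\nu\,dy,\qquad\kappa=\frac\e\tau+\delta\,d^{-1/12}(1+|P|)^2 .
\]

\begin{lemma}\label{lem:av}
We have $\delta(1+|P|)\lesssim\kappa\lesssim1$, and $\kappa^2\le\eta\cD^2+C_\eta\omega$ for every $\eta>0$. Moreover, for suitable $c,C_3>0$,
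\[
\Gamma:=\tilde u_t-h+C_3\omega\ge c\cD^2 .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:apriori}(ii), the average of $\nabla u_1$ conditioned on $R=\ell$ is at most $C_4\ell^{-1/3}$ in norm. In particular $|P|\le C_4\delta^{-1/3}=C_4\e^{-1/6}$, which gives $\kappa\lesssim1$. If $|P|>2C_4$, take $\ell=(2C_4/|P|)^3\in[\delta,1)$. The average of $\nabla\zeta$ conditioned on $R>\ell$ then has norm at least $|P|/2$. So $\cD^2\ge\e|P|^2/(4\ell)$, and in all cases
\[
\e(1+|P|)^5\lesssim\cD^2+\e .
\]
Young's inequality gives $d^{-1/6}(1+|P|)^4\le\eta(1+|P|)^5+C_\eta d^{-5/6}$. The bound on $\kappa^2$ follows.

If $a$ is periodic with zero mean, the Poincar\'e inequality on cubes of side $\e_1$ gives
\begin{equation}\label{poinc}
\Big|\int\bar k\,a(\cdot/\e_1)\zeta\Big|+\delta\Big|\int\nabla\bar k\;a(\cdot/\e_1)\zeta\Big|\lesssim\e\|a\|_\infty\int\bar k\,|\nabla\zeta| ,
\end{equation}
with the kernels centred at $x$. Multiply \eqref{zeq} by $\pi$ and apply $\hat E$. The right-hand side becomes $-c_0\int\pi\nu\,dy$. For the time derivative, $\hat E\zeta_t=\tilde u_t-h$. An integration by parts in time and \eqref{poinc} give $|\hat E[(\pi-1)\zeta_t]|\lesssim\e\cD/\tau$. For the space derivatives,
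\[
\hat E\big[\pi(-\e_1\Delta\zeta+q\cdot\nabla\zeta)\big]=\hat E[J\cdot\nabla\zeta]+O(\delta\cD)=b\cdot\hat E\nabla\zeta+O\big(\delta(1+|P|)\cD\big).
\]
Here we used that $J-b$ is divergence free with zero mean, and \eqref{poinc}. Since $E\nabla\zeta=0$, we have $\hat E\nabla\zeta=\tau'E[S\nabla\zeta]$. Thus
\begin{equation}\label{av1}
\tilde u_t-h\ge c\cD^2-C\kappa\cD-C(1+|P|)\,|\tau'|\,\big|E[S\nabla\zeta]\big| .
\end{equation}

To estimate the last term, move the gradient onto $\bar k$ and integrate by parts in $S$, using $\mathbb E[Sf(S)]=\frac16\mathbb E[(1-S^2)f'(S)]$. This produces the average of $\tau\zeta_t$ against $\nabla\bar k$, with a bounded weight in $S$. Express $\zeta_t$ through \eqref{zeq}, and integrate the term $\e_1\Delta\zeta$ by parts once. Since $E|W_1-\hat W(\cdot/\e_1)|\lesssim\cD$, we get
\[
\big|E[S\nabla\zeta]\big|\lesssim\frac\tau\delta\big((1+|P|)\cD+\cD^2\big).
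\]
By \eqref{tau}, $\tau|\tau'|/\delta\lesssim\delta d^{-1/12}$, and $\delta d^{-1/12}(1+|P|)\lesssim\e^{1/4}$. So the last term of \eqref{av1} is $O(\kappa\cD+\e^{1/4}\cD^2)$. For small $\e$, Young's inequality and the bound on $\kappa^2$ conclude the proof.
\end{proof}

From now on we regard $\chi$ and $q$ as functions of $(x,t,y)$, and set
\[
\varphi(x,t)=\tilde u(x,t)+\e_2\chi(x,t,x/\e_2).
\]
Then $\cN_{\e_2}\varphi=-\tilde u_t+h+\hat W+\cE$ at $y=x/\e_2$, where
\begin{equation}\label{E}
\cE=\e_2\big(q\cdot\nabla_x\chi-\chi_t-\Delta\tilde u-2\nabla_x\!\cdot\!\nabla_y\chi\big)+\e_2^2\big(\tfrac12|\nabla_x\chi|^2-\Delta_x\chi\big).
\end{equation}

\begin{lemma}\label{lem:err}
For every $\eta>0$ and all sufficiently small $\e$, $\iint m_2|\cE|\le\eta\iint m_2\cD^2+C_\eta\e$.
\end{lemma}

\begin{proof}
Fix $(x,t)$, write $\cD=\cD(x,t)$, and let $|x^*-x|\le\sqrt n\,\delta$. The function $\nabla\tilde u$ differs from the average $E\nabla\zeta$ of the frozen $\zeta$ by a constant. So \eqref{ker} gives $|\partial\nabla\tilde u|+\delta|\nabla\partial\nabla\tilde u|\lesssim\cD$ at $x^*$. It also shows that $\partial\hat W$ and $\delta\nabla_x\partial\hat W$ are bounded, and that $|\partial\hat W|\lesssim\nu^{1/2}$ at $x$. By Lemma \ref{lem:cell}(iii),
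\begin{equation}\label{dchi}
\|\partial\chi(x)\|_{H^1_y}\lesssim\cD,\qquad\|\partial\chi(x^*)\|_{C^1_y}\lesssim1+\cD,\qquad\delta\|\nabla_x\partial\chi(x^*)\|_{C^1_y}\lesssim1+\cD^2 .
\end{equation}
First, this gives the pointwise bound $|\cE|\lesssim\kappa(1+\cD)+\e(1+\cD^2)$. Hence $|\cE|\le\eta\cD^2+C_\eta$, which suffices for $t\notin I$.

Next, let $x^*\in x+\e_2Q$. By \eqref{dchi}, replacing $\partial\chi(x^*)$ by $\partial\chi(x)$ costs $O(\delta(1+\cD^2))$ in $C^1_y$. Therefore
\[
|\cE(x^*,t)|\lesssim\kappa\big(\cD+|\partial\chi|+|\nabla_y\partial\chi|\big)(x,t,x^*/\e_2)+\kappa\delta(1+\cD^2).
\]
By Lemma \ref{lem:av}, the mean of $|\cE(\cdot,t)|$ over $x+\e_2Q$ is at most
\[
C\big(\kappa\cD+\kappa^2+\delta\cD^2\big)\le\eta\cD^2+C_\eta\omega .
\]
For $t\in I$, Lemma \ref{lem:apriori}(iii) and Fubini's theorem bound $\int m_2|\cE|\,dx$ by $C$ times the integral of this mean against $m_2$. Since $\int\omega\lesssim\e$ and $\eta$ is arbitrary, the claim follows.
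\end{proof}

Let $[m]=\min\{m,K+1\}$ and $N(x,t,y)=E_y[m_1]$ for $t\in I$. Note that $\tilde u$, $q$ and $N$ do not depend on $\e_2$. Put
\[
\Theta(\e_1,\e_2)=\int_I\int_{\T}m_2\one_{\{m_2>K\}}\,E_{x/\e_2}\one_{\{m_1>K\}}\,dx\,dt .
\]

\begin{proposition}\label{prop:key}
With $\Theta=\Theta(\e_1,\e_2)$,
\[
c\iiint\Big(M^{\e_2}\big(|u_2-\tilde u|^2+|G^{\e_2}-q|^2\big)+\one_I\big|[M^{\e_2}]-N\big|^2\Big)\le\cU^{\e_2}-\cU^{\e_1}+C(\e+\Theta).
\]
\end{proposition}

\begin{proof}
We insert $\varphi$ in \eqref{dual} for the $\e_2$-problem, and write $w=u_2-\varphi$.

{\bf Boundary terms.} At $t=T$ we have $t'\ge T$. The kernel $\bar k$ is even with second moment $O(\e)$, so $|\varphi(T)-u_0|\lesssim\e$. At $t=0$ we have $0\le t'\lesssim\e$ and $\|\bar k*m_0-m_0\|_\infty\lesssim\e$. The equation for $u_1$ gives $\frac d{dt}\langle u_1,m_0\rangle\ge-C$. Hence $\langle\varphi(0),m_0\rangle\ge\langle u_1(0),m_0\rangle-C\e$.

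{\bf The coupling.} Let $t\in I$ and $y=x/\e_2$. Below, $m_2$ and $W_2$ are evaluated at $(x,t)$ and are not averaged. We have
\[
F(y,m_2)-m_2\hat W+\hat E_yF^*(y,W_1)=\hat E_yB(y;m_2,m_1)-c_0m_2\nu ,
\]
and $\hat E_y|W_2-W_1|^2=|W_2-\tilde W|^2+\nu$. By \eqref{coco}, the right-hand side is at least
\[
c\,m_2|W_2-\hat W|^2+c\,E_y\vartheta(m_2-m_1)-Cm_2\one_{\{m_2>K\}}E_y\one_{\{m_1>K\}} .
\]
By \eqref{diag}, the integral of $\hat E_yF^*(y,W_1)$ is at most $\iint F^*(x/\e_1,W_1)+C\e$. For $t\notin I$ we simply use $F-m_2\hat W\ge-Cm_2$.

Since $\cN_{\e_2}\varphi=\hat W-\Gamma+C_3\omega+\cE$, these bounds and Lemmas \ref{lem:av} and \ref{lem:err} yield
\begin{multline}\label{key1}
c\iint\Big(m_2\big(|\nabla w|^2+\Gamma+|\cE|+|W_2-\hat W|^2\big)+\one_IE_{x/\e_2}\vartheta(m_2-m_1)\Big)\\
\le\cU^{\e_2}-\cU^{\e_1}+C(\e+\Theta).
\end{multline}

{\bf The value function.} Multiply \eqref{weq} by $2wm_2$. As $w$ is bounded,
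\[
-\frac d{dt}\int w^2m_2\le\int w^2m_2+C\int m_2\big(|W_2-\hat W|^2+\Gamma+\omega+|\cE|+|\nabla w|^2\big).
\]
Since $|w(T)|\lesssim\e$, Gronwall's lemma allows us to add $m_2w^2$ to the integrand in \eqref{key1}.

{\bf Unfolding.} Let $x^*\in x+\e_2Q$ and $y=x^*/\e_2$. By Lemma \ref{lem:apriori}(ii), \eqref{ker}, and \eqref{dchi} with base point $x^*$,
\[
|w(x^*)-(u_2-\tilde u)(x)|\lesssim\e^{2/3},\quad|N(x^*,y)-N(x,y)|\lesssim\delta,\quad|\nabla\varphi(x^*)-q(x,y)|\lesssim\delta(1+\cD(x^*)).
\]
Also $|[m_2]-N|^2\lesssim E_y\vartheta(m_2-m_1)$ and $\cD^2\lesssim\Gamma$. The statement now follows from \eqref{key1}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rate}}

Fix $\e$, and let $\eta\to0$ with $1/\eta\in\mathbb N$. By Theorem \ref{thm:conv}(ii) and the choice of $K$, $\iint m^\eta\one_{\{m^\eta>K\}}\to0$. Hence $\Theta(\e,\eta)\to0$ and $\Theta(\eta,\eta)\to0$. By \eqref{diag}, we also have $\Theta(\eta,\e)\lesssim\|m^\e\|_\infty|\{m^\eta>K\}|\to0$. Proposition \ref{prop:key} with $(\e_1,\e_2)=(\e,\eta)$ and $(\eta,\e)$ therefore gives $|\cU^\e-\cU^0|\le C\e$.

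Now take $\e_1=\eta$, with $\e_2=\e$ and then $\e_2=\eta$. The functions $\tilde u,q,N$ are the same in both cases. By the triangle inequality,
\[
\iiint\Big(\min\{M^\e,M^\eta\}\big(|u^\e-u^\eta|^2+|G^\e-G^\eta|^2\big)+\big|[M^\e]-[M^\eta]\big|^2\Big)\le C\e+o(1).
\]
Theorem \ref{thm:conv} and weak lower semicontinuity give \eqref{main}.

Since $M^\e$ and $\mu^0$ have the same integral and $\mu^0\le K$,
\[
\|M^\e-\mu^0\|_{L^1}=2\iiint(\mu^0-M^\e)_+\lesssim\sqrt\e .
\]
Also $(\mu^0)^2\lesssim\min\{M^\e,\mu^0\}+\vartheta(M^\e-\mu^0)$, and $u^\e-u^0$ is bounded. This gives the first estimate in \eqref{main2}.

For the uniform estimate, let $f^{(r)}$ denote a standard mollification in $(x,t)$ at scale $r$, for $r\le t\le T-r$. Below, $j$ denotes exponents that depend only on $n$. We choose $r=\e^\sigma$, with $\sigma=\sigma(n)$ so small that all errors $\sqrt\e\,r^{-j}$ are at most $r$. Let $A=\{(m^0)^{(r)}\ge r\}$. The first estimate in \eqref{main2} and Lemma \ref{lem:apriori} give $|u^\e-u^0|\lesssim r^{1/3}$ on $A$, and also at $t=T-r$. Outside $A$, both $(m^0)^{(r)}$ and $(m^\e)^{(r)}$ are $O(r)$. We claim that, outside $A$,
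\begin{equation}\label{vac}
-\psi_t+h_0(\nabla\psi)\le Cr\qquad\text{for }\psi=(u^0)^{(r)}\text{ and for }\psi=(u^\e)^{(r)} .
\end{equation}

In the first case this follows from (a), the convexity of $h_0$, and $\bar H(P,\alpha)\ge h_0(P)-C\alpha$. In the second case use \eqref{zweak}, with the mollifier centred at $(x,t)$ as test function, $P=\nabla\psi(x,t)$ and $W=V(\cdot,0)$. The right-hand side is at most $C(m^\e)^{(r)}$. The functions $(\pi-1)(x/\e)$ and $(J-b)(x/\e)$ are $\e$ times divergences of fields of size $O(1/r)$, and $\nabla u^\e$ is bounded in $L^2$. So we may replace $\pi$ and $J$ by $1$ and $b$ in the first term, with error $O(\e r^{-j})$. This proves \eqref{vac}.

By \eqref{vac} and (d), comparison outside $A$ gives $(u^\e)^{(r)}-u^0\lesssim r^{1/3}$. Conversely, add to $\psi=(u^0)^{(r)}$ the corrector $\e\chi(x/\e)$ of the pair $(\nabla\psi,V(\cdot,0))$. By \eqref{E} and \eqref{vac}, the resulting function $\varphi$ satisfies $\cN_\e\varphi\le V(x/\e,0)+Cr\le W^\e+Cr$ outside $A$. The maximum principle gives $(u^0)^{(r)}-u^\e\lesssim r^{1/3}$. By H\"older continuity, $\|u^\e-u^0\|_\infty\lesssim r^{1/3}=\e^{\sigma/3}$. \qed

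\subsection{A case in which the rate is attained}

The obstruction is an initial layer, which is present even for the data of \cite{cdm}.

\begin{proposition}\label{prop:sharp}
Let $u_0\equiv0$ and $m_0\equiv1$, and suppose that $V(\cdot,1)$ is not constant. Then, for small $\e$,
\[
\cU^\e-\cU^0\ge c\iiint\vartheta(M^\e-\mu^0)\ge c'\e .
\]
\end{proposition}

\begin{proof}
Let $(\chi,\pi)$ solve \eqref{cell} with $(P,\alpha)=(0,1)$. Then $\pi=e^{-\chi}/\int e^{-\chi}$, and $\pi\not\equiv1$ because $V(\cdot,1)$ is not constant. We have $u^0=(t-T)\bar H(0,1)$, $m^0\equiv1$ and $\mu^0=\pi$. Take $\varphi=u^0+\e\chi(x/\e)$ in \eqref{dual}. With $\chi$ and $\pi$ evaluated at $x/\e$, and $X=\iint m^\e|\nabla u^\e-\nabla\varphi|^2$,
\[
\cU^\e-\cU^0=\e\int\chi\,(1-m^\e(T))+\iint B(x/\e;m^\e,\pi)+\tfrac12X .
\]
By \eqref{main}, $X\lesssim\e$. The relative entropy $H(t)=\int m^\e\log(m^\e/\pi)$ satisfies
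\[
H'=-\int m^\e\,\nabla\log\frac{m^\e}\pi\cdot\Big(\e\nabla\log\frac{m^\e}\pi+\nabla u^\e-\nabla\varphi\Big)\le\frac1{4\e}\int m^\e|\nabla u^\e-\nabla\varphi|^2 .
\]
Therefore
\[
\e\int\chi\,(1-m^\e(T))=\e\int m^\e(T)\log m^\e(T)-\e\big(H(T)-H(0)\big)\ge-\tfrac14X .
\]
Together with \eqref{coco}, this proves the first inequality.

Choose a smooth periodic $a$ with $\int(1-\pi)a=1$, and test the second equation of \eqref{sys} with $a(x/\e)$. Since $X\lesssim\e$,
\[
\Big|\int(m^\e(t)-1)\,a(x/\e)\Big|\lesssim\frac t\e+\frac1\e\int_0^t\!\!\int m^\e|\nabla u^\e|\lesssim\frac t\e+\sqrt{\frac t\e}\,.
\]
Hence, for $t\le c\e$, we have $2\int(\pi-m^\e(t))_+=\|m^\e(t)-\pi\|_{L^1}\ge c$. It follows that $\int\vartheta(m^\e(t)-\pi)\ge c$ for these $t$. Integrating in time gives the second inequality.
\end{proof}

\subsection{Final remarks}

The exponent $\beta$ in \eqref{main2} comes from interpolation. We do not know whether the uniform rate $\e|\log\e|$ of the uncoupled equation \cite{ltyu} persists for \eqref{sys}. The quadratic form of the Hamiltonian and the boundedness of $V$ are used in Lemmas \ref{lem:cell} and \ref{lem:apriori}. For other Hamiltonians or unbounded couplings, our results do not replace the conditional theorem of \cite{ls1}.

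\end{document}
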